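\documentclass[final]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman{*})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sv}{\sigma_{\mathrm{ver}}}
\newcommand{\sh}{\sigma_{\mathrm{hor}}}
\numberwithin{equation}{section}

\title[Strong density of group languages in billiard shifts]{Strong density of group languages in billiard shifts and mixing of polycube flows}
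\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The density of a group language in a shift space is a Ces\`aro limit, and in Sturmian shifts the averaging cannot in general be removed. We show that the situation is different for billiard words in dimension three or more. For almost every direction, and for all finite groups at once, we determine when the languages recognized by a morphism onto the group have densities in the sense of ordinary convergence. This happens exactly when, in every non-trivial quotient of the group, at least two pairs of letters fail to commute. The result comes from a dichotomy for straight-line flows on polycube translation manifolds of any dimension. In almost every direction, the part of the flow attached to an irreducible representation of the monodromy group is mixing if the representation is ramified in two directions, and rigid otherwise. This contrasts with the absence of mixing on translation surfaces.
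\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu$ be an invariant measure on a shift space over an alphabet $A$, and let $\varphi\colon A^*\to G$ be a morphism onto a finite group. A set $L=\varphi^{-1}(K)$, with $K\subseteq G$, is called a \emph{group language}. Berth\'e, Goulet-Ouellet, Nyberg Brodda, Perrin and Petersen~\cite{BGNPP} proved that the probability $\mu([L\cap A^n])$ that a word of length $n$ lies in $L$ converges in Ces\`aro mean. The limit is the \emph{density} of $L$, and it equals $|K|/|G|$ when the skew product of the shift with $G$ is ergodic. The existence of densities was extended to all rational languages in~\cite{BGP}.

It is natural to ask when the probabilities themselves converge. Two extreme cases appear in~\cite{BGNPP}: they converge when the skew product is mixing, and they diverge for a parity language in the Fibonacci shift. Here we answer the question for almost all \emph{hypercubic billiard shifts}. Given a vector $v\in\R^d$ with positive coordinates of sum $1$, follow a line of direction $v$ and write the letter $i\in A=\{1,\dots,d\}$ whenever the $i$th coordinate is an integer. A random line gives an invariant measure $\mu_v$. For $d=2$ one gets the Sturmian shifts. For every $d$ these shifts have polynomial complexity~\cite{AMST,Bar} and discrete spectrum, so their skew products are never mixing. Our first result shows that the averaging can often be removed nonetheless.

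\begin{theorem}\label{t:languages}
Let $d\geq2$. For almost every $v$, and every morphism $\varphi\colon A^*\to G$ onto a finite group, the following conditions are equivalent.
\begin{enumerate}
\item\label{i:conv} For every $K\subseteq G$, the sequence $\mu_v([\varphi^{-1}(K)\cap A^n])$ converges.
\item\label{i:equi} For every $K\subseteq G$, this sequence converges to $|K|/|G|$.
\item\label{i:alg} In every non-trivial quotient of $G$, the images of $i$ and $j$ fail to commute for at least two pairs of letters $\{i,j\}$.
\end{enumerate}
\end{theorem}

The theorem is deduced from a statement about flows. Let $G$ act on a finite set $Q$. Take one unit cube for each element of $Q$, and glue the facets orthogonal to the $i$th axis according to the permutation $g_i=\varphi(i)$. The result is a \emph{polycube translation manifold}, a branched cover of the torus $\T^d$; for $d=2$ it is a square-tiled surface. The Koopman group of its straight-line flow in direction $v$ splits according to the irreducible representations $\rho$ of $G$. The piece attached to $\rho$ is the unitary group
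\[
U^\rho_{Tv}f(x)=\rho\bigl(h(x,Tv)\bigr)f(x+Tv),\qquad T\in\R,
\]
acting on vector-valued functions on $\T^d$. Here $h(x,Tv)$ is the image under $\varphi$ of the word read between $x$ and $x+Tv$. We say that $\rho$ is \emph{ramified} along the pair $\{i,j\}$ if $\rho(g_i)$ and $\rho(g_j)$ do not commute.

\begin{theorem}\label{t:flows}
Let $d\geq 2$. For almost every $v\in(0,\infty)^d$, the following holds for every morphism $\varphi\colon A^*\to G$ onto a finite group and every irreducible unitary representation $\rho$ of $G$.
\begin{enumerate}
\item\label{i:mixing} If $\rho$ is ramified along at least two pairs, then $U^\rho$ is mixing: $U^\rho_{Tv}\to0$ weakly as $T\to\infty$.
\item\label{i:rigid} Otherwise $U^\rho$ is rigid: $U^\rho_{nv}\to1$ strongly along a sequence of integers $n\to\infty$.
\end{enumerate}
\end{theorem}

Call a polycube flow \emph{mixing relative to the torus} if the correlations of all functions orthogonal to $L^2(\T^d)$ tend to zero. Theorem~\ref{t:flows} decides this property for every polycube manifold, in almost every direction. The permutation representation of a doubly transitive group has a single non-trivial constituent, which gives the following special case.

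\begin{corollary}\label{c:polycube}
Suppose that the gluing permutations of a polycube translation manifold generate a doubly transitive group, and that at least two pairs of them do not commute. Then the flow is mixing relative to the torus in almost every direction.
\end{corollary}

As a combinatorial illustration, consider the words with an even number of inversions. For almost every Sturmian shift, the probability that a word of length $n$ has this property has no limit. For almost every billiard shift on three or more letters, it tends to $1/2$ (Example~\ref{eg:inversions}).

In dimension two, equidistribution in every irrational direction goes back to Gutkin and Veech (see~\cite{V89}, and~\cite{V69,V75} for finite extensions of rotations). Kerckhoff, Masur and Smillie~\cite{KMS} proved it in almost every direction on every translation surface, and Katok~\cite{Kat} showed that these flows are never mixing. In higher dimension, Beck, Chen and Yang obtained density of geodesics in polycube $3$-manifolds~\cite{BCY2}, and equidistribution for special families~\cite{BC,BCY}. They ask in~\cite{BCY} whether equidistribution holds in \emph{every} totally irrational direction. We do not settle that question. Ergodicity in almost every direction is a step in our proof (Proposition~\ref{p:ergodic}), and for mixing a null set of directions must be excluded (Example~\ref{eg:liouville}).

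The proof of mixing has three ingredients. The first is arithmetic: a large time cannot be resonant for two of the rotations $v_j/v_i$ at once. The idea of producing mixing from two frequencies that are never resonant together is familiar from the work of Fayad~\cite{Fay}; see also~\cite{FL}. If mixing fails, this yields at many scales an almost invariant set which stays away from some edge of a polycube manifold.

The second ingredient is an inequality for averages over directions, which says that functions of very small energy cannot avoid an edge. It rests on the Fourier energy method of Guillemin and Kazhdan~\cite{GK} and on Forni's identity for Cauchy--Riemann operators on flat surfaces~\cite{For,FM}. The closest recent result is the ergodicity of irrational triangular billiards~\cite{OAI}, and we claim no novelty for the technique of Sections~\ref{ss:energy} and~\ref{ss:ergodic}.

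The energy supplied by the first step just fails to be small enough for the second. The gap is closed by the third ingredient, which is the main new one: the defects of an almost invariant set are forced to gather in large clusters, and can therefore be cut out cheaply.

The paper is organized as follows. Section~\ref{s:prelim} fixes notation. Section~\ref{s:averaging} treats averages over directions, Section~\ref{s:sheets} the clustering of defects, and Section~\ref{s:resonance} resonant times. The main theorems are proved in Section~\ref{s:proofs}, and Section~\ref{s:examples} gives examples.

\section{Polycubes and billiard shifts}\label{s:prelim}

Throughout, $m$ denotes normalized Lebesgue measure, $\|\cdot\|$ the $L^2$ norm, and $\langle\!\langle\alpha\rangle\!\rangle$ the distance from a real number $\alpha$ to $\Z$. The positive constants $c,C$ may change from line to line.

For a pair $I=\{i,j\}\subseteq A$, let $\pi_I\colon\R^d\to\R^2$ be the coordinate projection, and put $\Sigma_I=\pi_I^{-1}(\Z^2)$ and $\Sigma=\bigcup_I\Sigma_I$. We call the torus $E_I=\Sigma_I/\Z^d$ an \emph{edge}, and write $dp$ for its Haar measure. For every compact set $S\subseteq\R^d$,
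\begin{equation}\label{eq:hit}
m\{x\in\T^d : (x+S)\cap\Sigma\neq\varnothing\}\leq\sum_I\operatorname{area}(\pi_IS).
\end{equation}

Tile $\R^d$ by the integer translates of the cube $[0,1)^d$. A polygonal path avoiding $\Sigma$ passes from cube to cube through facets. Its \emph{holonomy} is the product, from left to right, of a factor $g_i$ for each step $\mathbf e_i$ and $g_i^{-1}$ for each step $-\mathbf e_i$. It depends only on the homotopy class of the path in $\R^d\setminus\Sigma$. A small loop around a generic point $p\in\Sigma_I$, based in the cube containing $p$, has holonomy $c_I^{\pm1}$, where $c_I=g_i^{-1}g_j^{-1}g_ig_j$. We write $h(x,y)$ for the holonomy of the segment from $x$ to $x+y$. When $y$ has positive coordinates we also allow $x\in\Sigma$.

If $G$ acts on the left on a finite set $Q$, we identify the polycube manifold with $M=\T^d\times Q$ and put
\[
\Phi_y(x,q)=\bigl(x+y,\;h(x,y)^{-1}q\bigr).
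\]
For each $y$, the maps $\Phi_{Ty}$ are defined almost everywhere and form a measure-preserving flow. Similarly, for a unitary representation $\rho$ of $G$, we put $U^\rho_yf(x)=\rho(h(x,y))f(x+y)$.

Now let $v$ have positive coordinates of sum $1$. For almost every $x$, the line $x+\R v$ visits a sequence of cubes $z_n+[0,1)^d$. We number them so that the coordinates of $z_n$ have sum $n+\lfloor x_1+\dots+x_d\rfloor$. Define $\omega(x)\in A^\Z$ by $z_{n+1}-z_n=\mathbf e_{\omega(x)_n}$. The map $\omega$ is $\Z^d$-periodic, and $\omega(x+v)$ is the shift of $\omega(x)$. The measure $\mu_v$ is the image of $m$ under $\omega$. If $k(x)$ is the holonomy along the line from $x$ to the cube $z_0+[0,1)^d$, then
\begin{equation}\label{eq:coding}
\varphi\bigl(\omega(x)_0\cdots\omega(x)_{n-1}\bigr)=k(x)^{-1}\,h(x,nv)\,k(x+nv).
\end{equation}

\section{Averaging over directions}\label{s:averaging}

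We prove an energy inequality in Section~\ref{ss:energy}. It gives ergodicity in Section~\ref{ss:ergodic}, and a comparison between averages over edges and over $M$ in Section~\ref{ss:edges}.

\subsection{An energy inequality}\label{ss:energy}

Fix independent vectors $v_0,w$, spanning a plane $P$, and put $v_\theta=v_0+\theta w$ for $|\theta|\leq1$. A bounded function $f$ on $M$ is \emph{$B$-Lipschitz along $P$} if $\|f\circ\Phi_y-f\|_\infty\leq B|y|$ for all $y\in P$. It then lies in the domain of the generator $D_y$ of the flow in each direction $y\in P$.

Let $y,y'\in P$. By \eqref{eq:hit}, the maps $\Phi_{ay}\Phi_{ay'}$, $\Phi_{ay'}\Phi_{ay}$ and $\Phi_{a(y+y')}$ agree outside a set of measure $O(a^2)$. On that set, their compositions with $f$ differ by $O(a)$. Hence $D_yf$ is linear in $y$, and
\[
\langle f\circ\Phi_{ay}-f,\,f\circ\Phi_{ay'}-f\rangle-\langle f\circ\Phi_{-ay'}-f,\,f\circ\Phi_{-ay}-f\rangle=O(a^3).
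\]
Dividing by $a^2$ shows that $\langle D_yf,D_{y'}f\rangle$ is real. The operators $\partial=D_{v_0}-iD_w$ and $\bar\partial=D_{v_0}+iD_w$ therefore satisfy
\begin{equation}\label{eq:forni}
\|\partial f\|^2=\|\bar\partial f\|^2=\|D_{v_0}f\|^2+\|D_wf\|^2=:\|\nabla f\|^2.
\end{equation}
The \emph{energy} of $f$ in direction $v\in P$ at scale $s\geq0$ is
\[
\cE_{v,s}(f)=e^{2s}\|D_vf\|^2+e^{-2s}\|D_wf\|^2.
\]
It is the Dirichlet integral in the coordinates $(a,b)$ on $P$ given by
\begin{equation}\label{eq:coordinates}
y(a,b)=ae^sv+be^{-s}w.
\end{equation}

\begin{lemma}\label{l:energy}
Let $(f_\theta)_{\theta\in\Theta}$, with $\Theta\subseteq[-1,1]$, be a measurable family of functions that are uniformly bounded and uniformly Lipschitz along $P$. Then, with an absolute constant $C$,
\[
\Bigl\|\nabla\int_\Theta f_\theta\,d\theta\Bigr\|^2\leq C\int_\Theta\cE_{v_\theta,s}(f_\theta)\,d\theta .
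\]
\end{lemma}

\begin{proof}
Put $\zeta=-(1+i\theta)/(1-i\theta)$ and $r=1-e^{-2s}$. We have $\bar\partial-\zeta\partial=2D_{v_\theta}/(1-i\theta)$, and so
\[
\|\bar\partial f_\theta-r\zeta\,\partial f_\theta\|^2\leq Ce^{-2s}\cE_{v_\theta,s}(f_\theta).
\]
Let $F_n=\int_\Theta f_\theta\zeta^n\,d\theta$ and $H_n=\bar\partial F_n-r\,\partial F_{n+1}$. The point $\zeta$ runs through half of the unit circle with speed between $1$ and $2$. Bessel's inequality thus gives $\sum_n\|H_n\|^2\leq Ce^{-2s}\int_\Theta\cE_{v_\theta,s}(f_\theta)\,d\theta$.

By \eqref{eq:forni}, $\|\nabla F_n\|\leq\|H_n\|+r\|\nabla F_{n+1}\|$. Since $\|\nabla F_n\|$ is bounded, we may iterate:
\[
\|\nabla F_0\|^2\leq\Bigl(\sum_{n\geq0}r^n\|H_n\|\Bigr)^2\leq e^{2s}\sum_{n\geq0}\|H_n\|^2.\qedhere
\]
\end{proof}

\subsection{Ergodicity}\label{ss:ergodic}

\begin{proposition}\label{p:ergodic}
If $G$ is transitive on $Q$, then the flow $\Phi_{Tv}$ on $M$ is ergodic for almost every $v$.
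\end{proposition}

\begin{proof}
Fix a bounded function on $M$, and let $u_v$ be its projection on the invariant functions of the flow in direction $v$. It suffices to show that $u_v$ is constant for almost every $v$. Fix $v_0$ and $w$ as above, and take $v=v_\theta$.

Let $\delta(x)$ be the least norm of a point $(a,b)$ with $x+y(a,b)\in\Sigma$. By \eqref{eq:hit}, $m\{\delta\leq r\}\leq Cr^2$, uniformly in $s$. For small $r$, let $\chi$ be equal to $0$ on $[0,r^2]$, equal to $1$ on $[r,\infty)$, and affine in $\log\delta$ in between. Then $\int\chi'(\delta)^2\,dm\leq C/|\log r|$. Take a smooth probability density $\kappa$ on the disc of radius $r^2/2$, and put
\[
f_\theta=\chi(\delta)\int u_v\circ\Phi_{y(a,b)}\;\kappa(a,b)\,da\,db .
\]
Where $\delta\geq r^2$, invariance gives $u_v\circ\Phi_{y(a,b)}=u_v\circ\Phi_{be^{-s}w}$, and this tends to $u_v$ in $L^2$ as $s\to\infty$. The derivatives of $\kappa$ have integral zero. It follows that, as $s\to\infty$,
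\[
\|f_\theta-u_v\|^2\leq Cr^2+o(1),\qquad\cE_{v,s}(f_\theta)\leq C/|\log r|+o(1),
\]
with error terms bounded in $\theta$.

By Lemma~\ref{l:energy}, for every measurable $\Theta$ the function $\int_\Theta u_{v_\theta}\,d\theta$ is an $L^2$ limit of functions whose gradients tend to zero. It is therefore invariant in direction $w$. Hence so is $u_{v_\theta}$ for almost every $\theta$. Taking $w=\mathbf e_1,\dots,\mathbf e_d$ and using Fubini's theorem, we find that almost every $u_v$ is invariant under all the coordinate flows. Such a function is constant on each cube, and then on $M$ by transitivity.
\end{proof}

\begin{remark}
Take $Q=G$ and $v_1+\dots+v_d=1$. The return map of the flow to $\{x_1+\dots+x_d\in\Z\}$ is $\Phi_v$. By \eqref{eq:coding}, the map $(x,q)\mapsto(q^{-1}k(x),\omega(x))$ sends it onto the skew product of~\cite{BGNPP}. So for almost every $v$, all group languages have Ces\`aro density $|K|/|G|$.
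\end{remark}

\subsection{Averages over edges}\label{ss:edges}

Assume now that all the $v_\theta$ have positive coordinates and that $\pi_I$ is injective on $P$. Then $(p,y)\mapsto p+y$ is a covering map $E_I\times P\to\T^d$. A function that is Lipschitz along $P$ has a representative that is Lipschitz on the intersection of each cube with almost every plane parallel to $P$. This defines $f(p,q)$ for almost every $p\in E_I$, as a limit from the cube containing $p$.

\begin{proposition}\label{p:edges}
Suppose that the flow on $M$ in direction $v_0$ is ergodic, and let $\eta>0$. There is a constant $C$ with the following property. For all $s\geq C$ and $\tau>0$, there is a set $\Theta\subseteq[-1,1]$ of measure at most $Cs\tau$ such that
\[
\int_{E_I}f(p,q)\,dp\geq\int_Mf\,dm-\eta\qquad(q\in Q)
\]
whenever $\theta\notin\Theta$, the function $f\colon M\to[0,1]$ is $e^{2s}$-Lipschitz along $P$, and $\cE_{v_\theta,s}(f)<\tau$.
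\end{proposition}

\begin{proof}
It is enough to treat a single $q$. Let $\Theta$ be the set of $\theta$ for which some such function violates the inequality. The energy of a given function is continuous in $\theta$. So $\Theta$ is open, and we can choose violating functions $f_\theta$ measurably, from a countable family. Put $f=\int_\Theta f_\theta\,d\theta$. Then $0\leq f\leq|\Theta|$, the function $f$ is $|\Theta|e^{2s}$-Lipschitz along $P$, and
\begin{equation}\label{eq:violate}
\int_Mf\,dm-\int_{E_I}f(p,q)\,dp\geq\eta|\Theta|,\qquad\|\nabla f\|^2\leq C|\Theta|\tau ,
\end{equation}
the second bound being Lemma~\ref{l:energy}.

Let $\beta$ be the density of the law of $\Phi_{av_\theta}(p,q)$ when $(p,\theta,a)$ is uniform in $E_I\times[-1,1]\times[1,2]$. It is a bounded function, independent of $s$. The area element of $P$ is a multiple of $a\,da\,d\theta$. Integrating along rays and applying the Cauchy--Schwarz inequality, we get
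\begin{align*}
\Bigl|\int_M\beta f\,dm-\int_{E_I}f(p,q)\,dp\Bigr|
&\leq C|\Theta|e^{-s}+C\int_{E_I}\int_{-1}^1\int_{e^{-3s}}^2|\nabla f|\bigl(\Phi_{av_\theta}(p,q)\bigr)\,da\,d\theta\,dp\\
&\leq C|\Theta|e^{-s}+C\sqrt s\,\|\nabla f\|.
\end{align*}
By ergodicity, the range of $D_{v_0}$ is dense in the functions of mean zero. Write $\beta-1=D_{v_0}\beta_1+\beta_2$ with $\|\beta_2\|\leq\eta/2$. Then
\[
\Bigl|\int_M(\beta-1)f\,dm\Bigr|\leq\|\beta_1\|\,\|\nabla f\|+\eta|\Theta|/2.
\]
With \eqref{eq:violate}, these bounds give $\eta|\Theta|/4\leq C\sqrt{s|\Theta|\tau}$ for large $s$.
\end{proof}

\section{Almost invariant sheets}\label{s:sheets}

This section shows how to turn an almost invariant function, supported on one sheet over each point, into a function whose energy is much smaller than its lack of invariance. Section~\ref{ss:shadows} contains a deterministic lemma in the plane. Section~\ref{ss:planes} describes how the planes parallel to $P$ meet $\Sigma$, and Section~\ref{ss:gain} combines the two.

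\subsection{Shadows}\label{ss:shadows}

We regard the first coordinate $a$ of $\R^2$ as vertical and the second coordinate $b$ as horizontal. Let $Z\subseteq\R^2$ be a closed discrete set that avoids the axes and meets each vertical line at most once. Consider a finite covering of $\R^2\setminus Z$. A rectangle is \emph{flat} for a point $z$ above it if there is a continuous section through $z$ over the rectangle minus $Z$.

We shall use the following observation. Suppose that a rectangle is not flat for a section given over its left side. Continue the section to the right, and let $p$ be the first point of $Z$ around which it is ramified; we call $p$ the \emph{first obstruction}. Cut the horizontal strip of the rectangle along any vertical line lying between $p$ and the next point of $Z$ in that strip. The boundary of the rectangle so obtained does not lift to a loop, since it is a product of small loops of which exactly one moves the sheet.

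Given $R$, call $p\in Z$ \emph{$\eta$-isolated} if every other point of $Z$ at vertical distance $r\leq10R$ from $p$ is at horizontal distance at least $\eta/\max(1,r)$. Fix a point $z$ above the origin. For almost every $\zeta\in\R^2$, let $\sv(\zeta)$ be the transport of $z$ to $\zeta$ along the horizontal axis and then vertically. Let $\sh(\zeta)$ be its transport along the vertical axis and then horizontally.

\begin{lemma}\label{l:shadows}
Let $\ell\geq4$, $0<\eta<1$ and $R\geq\exp(C\log^2(\ell/\eta))$, where $C$ is a large absolute constant. Suppose that every $\zeta\in[-3R,3R]^2$ outside a set $\Omega$ of area at most $\ell$ satisfies:
\begin{enumerate}
\item $\sv(\zeta)=\sh(\zeta)$;
\item\label{i:isolated} the square $\zeta+[-\ell,\ell]^2$ is flat for $\sv(\zeta)$, or all the points of $Z$ in it are $\eta$-isolated.
\end{enumerate}
Then $[-R,R]^2$ is flat for $z$.
\end{lemma}

\begin{proof}
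Translate a square grid of mesh $\ell$ at random. The expected number of its vertices in $\Omega$ is at most $1/4$, and the expected length of its rows inside $\Omega$ is at most $1$. We may therefore fix a grid that avoids $Z$, has no vertex in $\Omega$, and whose rows meet $\Omega$ in total length at most $2$. Keep only the cells contained in $[-3R,3R]^2$.

Define $\sigma$ to be $\sv$ on the columns and $\sh$ on the rows. This is a continuous section over the grid, and
\begin{equation}\label{eq:rows}
\text{the points of the rows where $\sv\neq\sigma$ have total length at most $2$.}
\end{equation}
Call a cell \emph{essential} if $\sigma$ does not extend continuously over the cell minus $Z$. It suffices to show that no essential cell meets $[-R,R]^2$. By \ref{i:isolated}, all points of $Z$ in essential cells are $\eta$-isolated.

\emph{Essential cells cast shadows.} Let $\Pi$ be a rectangular block of cells, of height $H$, that contains an essential cell. Then $\Pi$ is not flat for $\sigma$. Let $p$ be the first obstruction. The continued section agrees with $\sigma$ on the rows to the left of $p$, so the cell containing $p$ is essential, and $p$ is $\eta$-isolated. The boundary of $\Pi$ does lift to a loop, so the next point of $Z$ in the strip still lies in $\Pi$. We obtain a band of vertical lines through $\Pi$, of width at least $\eta/H$, along which the value of $\sigma$ at the bottom of $\Pi$ is not transported to its value at the top.

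The section $\sv$ is continuous on vertical lines. On each line of the band it therefore differs from $\sigma$ at the top or at the bottom of $\Pi$. Applying this to single cells and using \eqref{eq:rows}, we see that there are at most $4\ell/\eta$ essential cells.

\emph{Essential cells have neighbours at all distances.} Measure distances between cells in the maximum norm, in units of $\ell$, and put $\Lambda=\lceil8\ell/\eta\rceil$. Consider an essential cell at distance at least $\Lambda r$ from the boundary of the grid, where $r\geq1$ is an integer. We claim that there is another essential cell whose distance from it lies in $(r,\Lambda r]$.

Suppose not, and let $\Pi$ be the block of cells at distance at most $r$. Its band has width at least $\eta/(3r\ell)$. Along each line of the band, $\sigma$ extends continuously through the $(\Lambda-1)r$ cells above $\Pi$, and through as many cells below. So $\sv\neq\sigma$ on at least $(\Lambda-1)r$ rows. This accounts for a length of at least $(\Lambda-1)\eta/(3\ell)>2$, contrary to \eqref{eq:rows}.

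Now put $r_j=(3\Lambda)^j$. We show by induction that an essential cell at distance at least $r_j$ from the boundary has at least $2^j$ essential cells within distance $r_j$. Indeed, the claim with $r=2r_j$ provides two essential cells whose $r_j$-neighbourhoods are disjoint and lie within distance $r_{j+1}$ of the first.

Take the least $j$ with $2^j>4\ell/\eta$. Our assumption on $R$ gives $\ell r_j\leq R$. An essential cell meeting $[-R,R]^2$ would thus produce more than $4\ell/\eta$ essential cells, which is impossible.
\end{proof}

\subsection{Singular points in parallel planes}\label{ss:planes}

Fix a vector $w$ and a compact ball $\mathcal B\subseteq(0,\infty)^d$ such that $\pi_Iv$ and $\pi_Iw$ are independent for all $v\in\mathcal B$ and all pairs $I$. Constants may depend on $\mathcal B$ and $w$. From now on, $t$ is a large power of $2$ and
\[
\lambda=\log t,\qquad R=t^{1/10},\qquad\eps=\lambda^4/t .
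\]
A \emph{scale} is an integer $s\in[\sqrt t,t]$.

\begin{definition}
A scale $s$ is \emph{regular} for $\alpha\in\R$ if
\[
\langle\!\langle n\alpha\rangle\!\rangle\geq\lambda^{-6}/\max(n,e^s)\qquad\text{for }1\leq n\leq te^s.
\]
It is regular for $v$ if it is regular for all the ratios $v_j/v_i$, $i\neq j$.
\end{definition}

For the rest of this section, $v\in\mathcal B$ has rationally independent coordinates and $s$ is regular for $v$. In the coordinates \eqref{eq:coordinates}, put
\[
Z_I(x)=\{(a,b):x+y(a,b)\in\Sigma_I\},\qquad Z(x)=\bigcup_IZ_I(x).
\]
For almost every $x$, the set $Z(x)$ is as in Section~\ref{ss:shadows}, and $M$ induces a covering of its complement. For $z=(x,q)\in M$, let $r(z)$ be the supremum of the numbers $r$ such that $[-r,r]^2$ is flat for $z$. Comparing nested squares gives
\begin{equation}\label{eq:lip}
r(\Phi_{y(a,b)}z)\geq r(z)-\max(|a|,|b|),
\end{equation}
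and the same with the two points exchanged.

Suppose that two distinct points of $Z_I(x)$ differ by $(a,b)$, with $|b|\leq1$. Then $\pi_Iy(a,b)=(n_i,n_j)$ is an integer vector with $0<|n_i|\leq C\max(1,|a|)e^s$ and $|n_j-n_iv_j/v_i|\leq C|b|e^{-s}$. Regularity therefore gives
\begin{equation}\label{eq:separation}
|b|\geq c\lambda^{-6}/\max(1,|a|)\qquad\text{if }|a|\leq\sqrt t .
\end{equation}
In particular, a rectangle of height $H\in[1,\sqrt t]$ and width $W\geq1$ contains at most $C\lambda^6HW$ points of $Z(x)$.

Points that come from different pairs need not be separated. To deal with them, we move $x$ to $x+e^{-s}\xi$, with $\xi$ uniform in $[-1,1]^d$. This translates $Z_I(x)$ by $O(e^{-2s})$ vertically and by $b_I(\xi)$ horizontally, where $b_I$ is a non-zero multiple of the linear form $v_i\xi_j-v_j\xi_i$. Note that $b_I\neq b_J$ for $I\neq J$.

\begin{lemma}\label{l:isolated}
Let $1\leq\ell\leq R$ and $0<\eta\leq\lambda^{-7}$. For every $x$, the probability that some point of $Z(x+e^{-s}\xi)\cap[-\ell,\ell]^2$ is not $\eta$-isolated is at most $C\lambda^{13}\ell^2\eta$.
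\end{lemma}

\begin{proof}
By \eqref{eq:separation}, only points from different pairs matter. At most $C\lambda^6\ell^2$ points can enter the square as $\xi$ varies. Fix one of them. For each $k\geq 0$ with $2^k\leq20R$, at most $C\lambda^62^k$ points can come within vertical distance $2^k$ and horizontal distance $1$ of it. Since $b_I-b_J$ is a non-zero linear form, each of those from another pair comes within horizontal distance $2\eta2^{-k}$ with probability at most $C\eta2^{-k}$. Summing over the $O(\lambda)$ values of $k$ gives the result.
\end{proof}

\begin{lemma}\label{l:stable}
Let $\lambda\leq\ell\leq R$. For $z$ outside a set of measure $C\ell^3e^{-s}$, the inequality $r(z)\leq\ell$ implies $r(\Phi_{e^{-s}\xi}z)\leq3\ell$ for almost every $\xi\in[-1,1]^d$.
\end{lemma}

\begin{proof}
Discard $x$ if two points of $\{0\}\cup(Z(x)\cap[-4\ell,4\ell]^2)$ are at vertical distance at most $C_1e^{-2s}$, where $C_1$ is large. If one of them is the origin, then $x$ is within $C\ell e^{-s}$ of $\Sigma$. Otherwise they come from different pairs, and three coordinates of some point $x+Tv$, $|T|\leq4\ell e^s$, are within $C\ell e^{-s}$ of integers. The discarded set thus has measure at most $C\ell e^s(\ell e^{-s})^2$.

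Let $x$ remain and suppose $r(z)\leq\ell$. Some loop in $[-2\ell,2\ell]^2$, based at the origin, does not lift to a loop at $z$. As $x$ moves to $x+e^{-s}\xi$, the points of $Z(x)$ that meet this square travel along disjoint segments of bounded length. These segments avoid the origin and the paths of the other points. An isotopy supported near them carries the loop along, inside $[-3\ell,3\ell]^2$. This is a homotopy in $\R^d\setminus\Sigma$, so the final loop does not lift to a loop at $\Phi_{e^{-s}\xi}z$.
\end{proof}

\subsection{The gain in energy}\label{ss:gain}

Let
\[
\cY=\{Tv:|T|\leq te^s\}\cup\{y\in\R^d:|y|\leq te^{-s}\}.
\]
We call $u\colon M\to[0,1]$ an \emph{almost invariant sheet} if $u(x,q)u(x,q')=0$ for $q\neq q'$ and
\[
\|u\circ\Phi_y-u\|^2\leq C_0\eps\qquad\text{for all }y\in\cY.
\]
The constants below may depend on $C_0$. One might expect such a sheet to have about $\eps R^2$ scattered defects in a square of side $R$. The next result shows that far fewer squares are affected.

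\begin{proposition}\label{p:flat}
Every almost invariant sheet $u$ satisfies
\[
m\{u\geq1/4,\ r<R\}\leq C\eps R^2\lambda^{-10}.
\]
\end{proposition}

\begin{proof}
Put $\ell=\lambda^{10}$, $\eta_1=\lambda^{-34}$ and $\eta=\lambda^{-90}$.

First let $\cN$ be the set of points $z=(x,q)$ such that $u(z)\geq1/16$, $r(z)\leq3\ell$, and all points of $Z(x)\cap[-4\ell,4\ell]^2$ are $\eta_1$-isolated. Let $\Psi_b$ denote transport around the boundary of $[-4\ell,4\ell]\times[0,b]$, starting at the origin. It is a composition of five maps $\Phi_y$ with $y\in\cY$, so $\|u\circ\Psi_b-u\|^2\leq C\eps$ for $|b|\leq5\ell$.

If $z\in\cN$, then the left or the right half of $[-4\ell,4\ell]^2$ is not flat for $z$. Consider the first obstruction met from the vertical axis. It gives an interval of values of $b$, of length $\eta_1/(8\ell)$, for which $\Psi_bz\neq z$. As $\Psi_bz$ lies over $x$, we have $u(\Psi_bz)=0$ for these $b$. Integrating over $b$ and $z$ yields
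\[
m(\cN)\leq C\eps\ell^2/\eta_1=C\lambda^{54}\eps .
\]

Next let $\cD$ be the set of points $z=(x,q)$ such that $u(z)\geq1/8$, $r(z)\leq\ell$, and some point of $Z(x)\cap[-\ell,\ell]^2$ is not $\eta$-isolated. Remove from $\cD$ the exceptional set of Lemma~\ref{l:stable}, and the points $z$ such that $u(\Phi_{e^{-s}\xi}z)<1/16$ for more than a quarter of the $\xi$. We have removed measure at most $C\eps$. By Lemmas~\ref{l:isolated} and~\ref{l:stable}, each remaining $z$ satisfies $\Phi_{e^{-s}\xi}z\in\cN$ with probability at least $1/2$. Conversely, for any given $z'$, Lemma~\ref{l:isolated} bounds the probability that $\Phi_{-e^{-s}\xi}z'\in\cD$ by $C\lambda^{33}\eta$. The maps preserve $m$, so Fubini's theorem gives
\[
m(\cD)\leq C\eps+C\lambda^{33}\eta\,m(\cN)\leq C\eps .
\]

Finally, let $u(z)\geq1/4$. In the notation of Section~\ref{ss:shadows},
\[
\sv(a,b)=\Phi_{ae^sv}\Phi_{be^{-s}w}z,\qquad\sh(a,b)=\Phi_{be^{-s}w}\Phi_{ae^sv}z .
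\]
Let $\Omega(z)$ be the set of $(a,b)\in[-3R,3R]^2$ such that $u<1/8$ at one of these two points, or the first of them lies in $\cD$. The integral of the area of $\Omega(z)$ over $\{u\geq1/4\}$ is at most $C\eps R^2$. So this area is at most $\ell$, except on a set of measure $C\eps R^2/\ell$. Outside $\Omega(z)$ the two points coincide, because $u$ is positive at both. Condition \ref{i:isolated} of Lemma~\ref{l:shadows} holds there by the definition of $\cD$. Since $\log R=\lambda/10$ and $\log(\ell/\eta)=100\log\lambda$, the lemma applies for large $t$ and gives $r(z)\geq R$.
\end{proof}

\begin{corollary}\label{c:test}
For every almost invariant sheet $u$ there is a function $f\colon M\to[0,1]$ such that $|f\circ\Phi_{y(a,b)}-f|\leq C(|a|+|b|)/R$ and
\[
\cE_{v,s}(f)\leq C\eps\lambda^{-10},\qquad\int_Mf\,dm\geq m\{u=1\}-C\eps R^2,\qquad m\{f>0,\ u=0\}\leq C\eps .
\]
\end{corollary}

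\begin{proof}
Take a smooth probability density $\kappa$ supported in $[-1/4,1/4]^2$, and put $\bar u=\int u\circ\Phi_{y(Ra,Rb)}\,\kappa(a,b)\,da\,db$. On $\{r>R/2\}$, transport within the square of half-side $R/2$ does not depend on the path. There we can write $\Phi_{y(Ra,Rb)}$ as a composition of two moves from $\cY$, and we can differentiate $\bar u$ by differentiating $\kappa$. Hence
\[
\int_{\{r>R/2\}}\bigl(|\bar u-u|^2+R^2|\partial_a\bar u|^2+R^2|\partial_b\bar u|^2\bigr)\,dm\leq C\eps .
\]
Let $\chi\colon[0,\infty]\to[0,1]$ be smooth, equal to $0$ on $[0,1/2]$ and to $1$ on $[3/4,\infty]$. Put $f=\chi(r/R)\chi(\bar u)$. The Lipschitz bound follows from \eqref{eq:lip}, and
\[
\cE_{v,s}(f)\leq C\eps R^{-2}+CR^{-2}\,m\{R/2<r<R,\ \bar u>1/2\}.
\]
Apart from measure $C\eps$, the last set is contained in $\{u\geq1/4,\ r<R\}$. Proposition~\ref{p:flat} now gives the bound on the energy. The other two bounds follow from the same proposition and the estimate for $\bar u-u$.
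\end{proof}

\section{Resonant times}\label{s:resonance}

We keep the notation $t$ and $\lambda$, and we consider ordered pairs $(i,j)$ of distinct letters.

\begin{definition}
A time $T$ is \emph{$(i,j)$-resonant} at scale $s$ if there is an integer $n$, called a \emph{witness}, such that
\[
|n-v_iT|\leq e^s,\qquad\langle\!\langle nv_j/v_i\rangle\!\rangle\leq\lambda^{-7}e^{-s}.
\]
It is \emph{$(i,j)$-special} if it is $(i,j)$-resonant at all scales with at most $t/\lambda^2$ exceptions.
\end{definition}

\begin{proposition}\label{p:special}
For almost every $v\in(0,\infty)^d$, the following holds for all large powers $t$ of $2$. At most $d^2t/\lambda^3$ scales are irregular for $v$. If $j'\notin\{i,j\}$, then no $T\in[e^{t/2},e^t]$ is both $(i,j)$-special and $(i',j')$-special.
\end{proposition}

\begin{proof}
Let $v$ range in a compact box. Call $\alpha$ \emph{typical} if at most $t/\lambda^3$ scales are irregular for it, and $\langle\!\langle n\alpha\rangle\!\rangle\geq1/(nt^3)$ for $1\leq n\leq e^{2t}$. A given scale is irregular on a set of $\alpha$ of measure $O(\lambda^{-5})$. By Markov's inequality, the atypical $\alpha$ have measure $O(\lambda^{-2})$. This is summable over the powers of $2$, so we may assume that all the ratios $v_j/v_i$ are typical.

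For typical $\alpha$ and $s\leq s'\leq t$, the points $n\alpha$ with $|n|\leq Ce^{s'}$ are $ct^{-3}e^{-s'}$-separated modulo $1$. Hence
\begin{equation}\label{eq:count}
\#\{n\in\Z:|n|\leq Ce^{s'},\ \langle\!\langle n\alpha\rangle\!\rangle\leq4e^{-s}\}\leq C't^3e^{s'-s}.
\end{equation}

Let $T\leq e^t$ be $(i,j)$-special. Let $s_1<\dots<s_N$ be the scales that are regular for $v_j/v_i$ and at which $T$ is resonant, with witnesses $n_1,\dots,n_N$. At most $2t/\lambda^2$ scales are missing from this list. If $s_{k+1}=s_k+1$, then regularity forces $n_{k+1}=n_k$. At each of the other steps, \eqref{eq:count} leaves at most $Ct^3e^{s_{k+1}-s_k}$ possibilities for $n_{k+1}-n_k$. It also leaves at most $Ct^3e^{t-s_N}$ possibilities for $n_N$. Altogether there are at most $e^{Ct/\lambda}$ possibilities for the scales and their witnesses. Moreover $|n_1-v_iT|\leq e^{3t/\lambda^2}$. Thus the $(i,j)$-special times in $[e^{t/2},e^t]$ are covered by $e^{Ct/\lambda}$ unit intervals, which depend only on $v_i$ and $v_j$.

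Now fix all the coordinates of $v$ except $v_{j'}$, and fix one of these unit intervals, $J$. Cut the range of $\alpha=v_{j'}/v_{i'}$ into intervals of length $e^{-t/4}$. Let $\Delta$ be one that contains a typical number $\alpha_0$. Suppose that $\alpha\in\Delta$ is typical and that some $T\in J$ is $(i',j')$-special. Take its scales and witnesses as above, and let $k$ be the last index with $s_k\leq t/10$.

For $l<k$, the difference $n_{l+1}-n_l$ has size at most $2e^{t/10}$. So $\langle\!\langle(n_{l+1}-n_l)\alpha_0\rangle\!\rangle\leq4e^{-s_l}$, and we can count these differences by \eqref{eq:count} for $\alpha_0$. The witness $n_1$ is within $e^{3t/\lambda^2}$ of $v_{i'}J$. It follows that $n_k$ belongs to a set of at most $e^{Ct/\lambda}$ integers, all larger than $ce^{t/2}$, which is the same for all $\alpha\in\Delta$. For each such integer, the condition
\[
\langle\!\langle n_k\alpha\rangle\!\rangle\leq e^{-s_k}\leq e^{-t/10+3t/\lambda^2}
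\]
holds on a proportion at most $Ce^{-t/10+3t/\lambda^2}$ of $\Delta$. Summing over these integers, over $\Delta$ and over $J$, we find that the bad values of $v_{j'}$ have measure at most $e^{-t/10+Ct/\lambda}$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{Mixing, rigidity and strong density}\label{s:proofs}

We prove the two parts of Theorem~\ref{t:flows} in Sections~\ref{ss:mixing} and~\ref{ss:rigid}, and deduce Theorem~\ref{t:languages} in Section~\ref{ss:languages}. Up to isomorphism there are countably many pairs $(\varphi,\rho)$, so we may fix one. Matrices carry the Hilbert--Schmidt norm $|\cdot|$.

\subsection{Proof of mixing}\label{ss:mixing}

\emph{Choice of the direction.} The set of directions that satisfy Theorem~\ref{t:flows}\ref{i:mixing} is Borel. Every direction lies inside a ball $\mathcal B$ as in Section~\ref{ss:planes}, for some $w$, which we may take small. By Fubini's theorem, it suffices to prove mixing at almost every point of a segment $\{v_\theta\}\subseteq\mathcal B$ for which:
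\begin{itemize}
\item the direction $v_0$ is ergodic on $M$ for every transitive $Q$ (Proposition~\ref{p:ergodic});
\item almost every $v_\theta$ has rationally independent coordinates and satisfies Proposition~\ref{p:special}.
\end{itemize}

Given a transitive $Q$, a pair $I$ and a rational $\eta>0$, apply Proposition~\ref{p:edges} with $\tau=\lambda^{-5}/t$. Call a scale \emph{bad} for $(Q,I,\eta)$ if $\theta$ belongs to the resulting set $\Theta$. Each scale is bad for a set of $\theta$ of measure $O(\lambda^{-5})$. So the set of $\theta$ with more than $t/\lambda^3$ bad scales has measure $O(\lambda^{-2})$, which is summable. We may therefore fix $v=v_\theta$ such that, for every $(Q,I,\eta)$ and all large $t$, at most $t/\lambda^3$ scales are bad.

Suppose that $\rho$ is ramified along two pairs and that $U^\rho_{Tv}$ does not tend weakly to $0$. Put $F(x)=\rho(h(x,Tv))$. Testing on trigonometric monomials, we find $n_0\in\Z^d$, $\delta>0$ and a sequence of times $T\to\infty$ such that $|\widehat F(n_0)|\geq\delta$. For each of them choose a power $t$ of $2$ with $T\in[e^{t/2},e^t]$. By Proposition~\ref{p:special}, after passing to a subsequence, there is a ramified pair $I=\{i,j\}$ such that none of these times is $(i,j)$-special.

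\emph{A finite list of polycubes.} Let $G$ act on matrices by conjugation through $\rho$. The orbit $Q$ of any non-zero matrix $Y_0$ contains an element $q_0$ with $\rho(c_I)q_0\neq q_0$. Otherwise the range of $Y_0$ would be fixed by all the conjugates of $c_I$. The vectors so fixed form a subrepresentation, so we would have $\rho(c_I)=1$. Choose $r_0=r_0(Y_0)>0$ such that
\begin{equation}\label{eq:net}
|q-q'|>4r_0\ \text{ for distinct }q,q'\in Q,\qquad|\rho(c_I)q_0-q_0|>5r_0 .
\end{equation}

Let $X$ be any matrix function on $\T^d$ with operator norm at most $1$ and $\|X\|\geq\delta/2$. On a set of measure bounded below, $XX^*$ lies in a fixed compact set of non-zero matrices. By compactness, there are a finite list of matrices $Y_0$ and a rational $\eta>0$, depending only on $\delta$, $\rho$ and $I$, such that for every such $X$ some member of the list satisfies
\begin{equation}\label{eq:mass}
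m\{x:|X(x)X(x)^*-Y_0|<r_0\}\geq3\eta|Q| .
\end{equation}

\emph{Choice of the scale.} Consider the sum of $|\widehat F(n)|^2$ over $t^{-2}e^s\leq|n|\leq t^3e^s$. Each $n$ is counted for $O(\lambda)$ scales. By Parseval's identity, the sum exceeds $\eps$ for only $O(t/\lambda^3)$ scales. There are also only $O(t/\lambda^3)$ scales that are irregular, or bad for some $(Q,I,\eta)$ from our list. On the other hand, $T$ fails to be $(i,j)$-resonant at more than $t/\lambda^2$ scales. For large $T$ we can thus fix a scale $s$ which is regular and not bad, at which $T$ is not $(i,j)$-resonant, and such that
\begin{equation}\label{eq:window}
\sum_{t^{-2}e^s\leq|n|\leq t^3e^s}|\widehat F(n)|^2\leq\eps .
\end{equation}

\emph{An almost invariant sheet.} Put $\gamma=t^{-2}e^{-s}$, and let $X(x)$ be the average of $F$ over $x+[-\gamma,\gamma]^d$. For large $T$ we have $\|X\|\geq\delta/2$. Consider the unitary operators
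\[
W_yX(x)=\rho(h(x,y))\,X(x+y)\,\rho(h(x+Tv,y))^{-1}.
\]
We claim that
\begin{equation}\label{eq:almost}
\|W_yX-X\|^2\leq C\eps\qquad(y\in\cY).
\end{equation}

First let $y=T'v$ with $|T'|\leq te^s$. The cocycle identity gives $W_yF=F$. By \eqref{eq:hit}, for $x$ outside a set of measure $C(|T'|+1)\gamma\leq C/t$, both holonomies in $W_y$ are constant on $x+[-\gamma,\gamma]^d$. For those $x$ we have $W_yX(x)=X(x)$.

Next let $|y|\leq te^{-s}$. Both holonomies are trivial outside a set of measure $C|y|$, and
\[
\|X(\cdot+y)-X\|^2\leq C\sum_n|\widehat F(n)|^2\min\bigl(|n|^2|y|^2,\,1,\,(\gamma|n|)^{-2}\bigr).
\]
The frequencies in \eqref{eq:window} contribute at most $C\eps$, and the others at most $Ct^{-2}$. This proves \eqref{eq:almost}.

Put $Y=XX^*$, and take $Y_0$, $Q$, $q_0$, $r_0$ satisfying \eqref{eq:net} and \eqref{eq:mass}. Let $\psi\colon[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On $M=\T^d\times Q$ define
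\[
u(x,q)=\psi\bigl(|Y(x)-q|/r_0\bigr).
\]
The function $u\circ\Phi_y$ is given by the same formula with $X$ replaced by $W_yX$. By \eqref{eq:net} and \eqref{eq:almost}, $u$ is an almost invariant sheet, and $m\{u=1\}\geq3\eta$. Let $f$ be given by Corollary~\ref{c:test}. For large $T$ it is $e^{2s}$-Lipschitz along $P$, its integral is at least $2\eta$, and its energy is at most $C\lambda^{-6}/t<\tau$. Since $s$ is not bad,
\begin{equation}\label{eq:lower}
\int_{E_I}f(p,q_0)\,dp\geq\eta .
\end{equation}

\emph{The sheet avoids the edge.} We now show that the integral in \eqref{eq:lower} tends to $0$. Put $\varrho=\lambda^{-8}$ and $S=\{y(a,b):|a|,|b|\leq2\varrho\}$. For $p\in\Sigma_I$, the square $p+S$ meets $\Sigma_I$ only at $p$, by \eqref{eq:separation}. The square $p+Tv+S$ does not meet $\Sigma_I$, because $T$ is not resonant at scale $s$.

Let $J\neq I$ be another pair. A coordinate of $p$ with index in $J\setminus I$ is uniformly distributed on $E_I$. Once the remaining coordinates are fixed, the two squares meet $\Sigma_J$ only if this coordinate lies in one of $O(\varrho e^s)$ intervals of length $O(\varrho e^{-s})$. So for $p$ outside a set of measure $C\varrho^2$, the only point of $\Sigma$ in the two squares is $p$.

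Choose $(p,a,b)$ uniformly in $E_I\times[\varrho,2\varrho]^2$. Put $g=h(p,y(a,b))$ and
\[
z=(x,q)=\Phi_{y(a,b)}(p,q_0),\qquad\text{so that }q=\rho(g)^{-1}q_0\,\rho(g).
\]
By \eqref{eq:separation}, the map $(p,a,b)\mapsto x$ is injective, so the law of $z$ has density at most $C\varrho^{-2}$. Let $W$ be the composition of the four operators $W_y$ along the boundary of the square $[-3\varrho,0]^2$, in the coordinates \eqref{eq:coordinates}. By \eqref{eq:almost}, $\|WX-X\|^2\leq C\eps$. For non-exceptional $p$, this loop based at $x$ surrounds exactly one point of $\Sigma$, namely $p$, and its translate by $Tv$ surrounds none. Therefore
\[
WX(x)=\rho(g^{-1}c_I^{\pm1}g)\,X(x).
\]

If $u(z)>0$, then $|Y(x)-q|<2r_0$, and \eqref{eq:net} gives $|\rho(g^{-1}c_I^{\pm1}g)Y(x)-Y(x)|>r_0$. Since $X(x)^*$ is a contraction, it follows that $|WX(x)-X(x)|>r_0$. The probability that $u(z)>0$ is thus at most $C\varrho^2+C\eps\varrho^{-2}$. By Corollary~\ref{c:test}, the same bound holds for the probability that $f(z)>0$, and $|f(p,q_0)-f(z)|\leq C/R$. Hence
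\[
\int_{E_I}f(p,q_0)\,dp\leq C\bigl(\varrho^2+\eps\varrho^{-2}+R^{-1}\bigr)\longrightarrow0 .
\]
This contradicts \eqref{eq:lower} and proves Theorem~\ref{t:flows}\ref{i:mixing}.\qed

\subsection{Proof of rigidity}\label{ss:rigid}

We may assume that $\rho$ is not ramified along any pair other than $\{1,2\}$. By Schur's lemma, $\rho(g_i)$ is a scalar for $i\geq3$. Thus $U^\rho_y=U'_{(y_1,y_2)}\otimes U''_{(y_3,\dots,y_d)}$, where $U'$ is the two-dimensional family defined by $\rho(g_1)$ and $\rho(g_2)$, and $U''$ is a continuous representation of the torus $(\R/|G|\Z)^{d-2}$.

For $n\in\Z^2$, the operator $U'_n$ is multiplication by a function with values in $\rho(G)$. Hence $U'_{|G|n}=1$. For almost every $v$ there are vectors $n\in\Z^2$ with $n_1\to\infty$ and $n_1|n_1v_2/v_1-n_2|\to0$. Put $T=|G|n_1/v_1$. The triangle with vertices $0$, $|G|n$ and $T(v_1,v_2)$ has area tending to $0$, and so does the length of its short side. By \eqref{eq:hit}, $U'_{T(v_1,v_2)}\to1$ strongly along this sequence $(T_k)$.

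Pass to a subsequence such that $T_{k+1}-T_k\to\infty$, while $T_k$ converges modulo $1$ and $T_k(v_3,\dots,v_d)$ converges modulo $|G|$. If $N_k$ is the integer nearest to $T_{k+1}-T_k$, then $U^\rho_{N_kv}\to1$ strongly. This proves Theorem~\ref{t:flows}\ref{i:rigid}.\qed

\subsection{Proof of Theorem~\ref{t:languages}}\label{ss:languages}

Mixing, and the condition on $v$ used for rigidity, are unchanged when $v$ is rescaled. So Theorem~\ref{t:flows} holds for almost every $v$ with coordinates of sum $1$. Write $\varphi_n(x)$ for the left side of \eqref{eq:coding}. Letting $U^\rho$ act on matrix functions column by column, we have
\begin{equation}\label{eq:coefficient}
\rho(\varphi_n)=\rho(k)^*\;U^\rho_{nv}\bigl(\rho(k)\bigr).
\end{equation}

Assume \ref{i:alg}. Every non-trivial irreducible $\rho$ is then ramified along two pairs, so $\int\rho(\varphi_n)\,dm\to0$. By Fourier inversion on $G$, the law of $\varphi_n$ tends to the uniform law. This is \ref{i:equi}, which clearly implies \ref{i:conv}.

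If \ref{i:alg} fails, then some non-trivial irreducible $\rho$ is ramified along at most one pair. Put $K=\ker\rho$. By rigidity and \eqref{eq:coefficient}, $m\{\varphi_n\in K\}\to1$ along a subsequence. If the whole sequence converged, the probability that $\varphi_n^{-1}\varphi_{n+1}\in K$ would tend to $1$. Every letter has positive frequency, so all the $g_i$ would lie in $K$, and $\rho$ would be trivial. Hence \ref{i:conv} fails.\qed

\section{Examples}\label{s:examples}

We end with some applications, and with an example showing that a null set of directions has to be excluded.

\begin{example}
Let $d=3$ and $g_1=(1\,2\,3)$, $g_2=(1\,2\,4)$, $g_3=(1\,2\,5)$. These permutations generate the simple group $A_5$, and no two of them commute. In almost every cubic billiard shift, the probability that a word of length $n$ evaluates to the identity tends to $1/60$. By Corollary~\ref{c:polycube}, the flow on the corresponding manifold of five cubes is mixing relative to the torus in almost every direction.
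\end{example}

When condition \ref{i:alg} of Theorem~\ref{t:languages} fails, \eqref{eq:coefficient} still removes from the asymptotics every representation that is ramified along two pairs. This can be enough for a particular language.

\begin{example}\label{eg:inversions}
An \emph{inversion} of a word is a pair of positions at which a larger letter precedes a smaller one. Let $G$ be the group of order $2^{d+1}$ generated by involutions $g_1,\dots,g_d$ and a central involution $\iota$, with $g_ig_j=\iota g_jg_i$ for $i\neq j$. A word with $N$ inversions and $n_i$ occurrences of each letter $i$ is mapped to $\iota^Ng_1^{n_1}\cdots g_d^{n_d}$. Thus $(-1)^N$ is a function on $G$ that changes sign under multiplication by $\iota$. It involves only representations with $\rho(\iota)=-1$, and these are ramified along every pair.

For $d\geq3$ and almost every $v$, the probability of an even number of inversions therefore tends to $1/2$. For $d=2$ and almost every $v$, it has Ces\`aro limit $1/2$. But the two-dimensional representation of $G$ is then faithful and rigid, so the probability tends to $1$ along a subsequence.
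\end{example}

\begin{example}\label{eg:liouville}
If $nv\in\Z^d$, then $U^\rho_{|G|nv}=1$. By \eqref{eq:hit}, the map $y\mapsto U^\rho_y$ is strongly continuous. It follows from Baire's theorem that, for a residual set of directions, $U^\rho$ is rigid for every $\rho$. In particular, Theorems~\ref{t:languages} and~\ref{t:flows} do not extend to all totally irrational directions.
\end{example}

\end{document}
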